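\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}

\theoremstyle{plain}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Coarse boundaries and a-T-menability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alekseev and Biz that a sequence of
finite graphs of bounded degree is asymptotically coarsely embeddable into a
Hilbert space whenever its coarse boundary groupoid is topologically
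a-T-menable. The required kernels are obtained by adding $1$, off the
diagonal, to a Tietze extension. They vanish on the diagonal, as Willett's
original definition demands. On the measurable side, we give a direct proof
that amenability of the groupoid is equivalent to hyperfiniteness, and we show
that the further equivalence with property almost-A fails for general graph
sequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper revisits the work of Vadim Alekseev and Leonardo Biz \cite{AB},
which compares the geometry of a sequence $\mathcal X=\{X_i\}_{i\in\N}$ of
finite graphs with approximation properties of its coarse boundary groupoid
$\partial G(X)$. Rufus Willett \cite{Wil} had introduced asymptotic coarse
embeddability, shown that it makes $\partial G(X)$ a-T-menable, and asked
about the converse. His implication was applied to sofic approximations by
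Alekseev and Martin Finn-Sell \cite{AF}. The converse is the principal result
of \cite{AB}, where it is Theorem 4.23, and our main purpose is to prove it
simply.

\begin{ThmA}[Theorem \ref{thm:top}]\label{A}
Let $\mathcal X$ be a sequence of finite graphs of bounded degree with space
of graphs $X$. If $\partial G(X)$ is topologically a-T-menable, then
$\mathcal X$ admits an asymptotic coarse embedding into a Hilbert space.
Moreover, the kernels can be chosen to vanish on the diagonal.
\end{ThmA}

The only earlier proof known to us is the one in \cite{AB}. It extends a
conditionally negative definite function $\psi$ from the boundary to the
graphs by Tietze's theorem, and modifies the extension twice to get control
functions. A compactness argument shows that the positive spectrum of the
extension on balls of radius $R$ is small. This spectrum is then removed by
subtracting a weighted sum of spectral projections, one for each ball. The
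correction depends on $R$, so it has to be estimated and the resulting kernels
have to be diagonalized over $R$. It also alters the values on the diagonal,
and accordingly \cite{AB} works with a weakened form of Willett's definition.

We keep Tietze's theorem and the compactness argument, and need none of the
other steps. The point is that the kernels do not have to converge to $\psi$.
Adding $1$ to a kernel off the diagonal lowers its quadratic form by exactly
$1$ on every unit vector with sum zero, whatever the size of its support. This
one correction therefore absorbs the error at every scale. For a single finite
matrix the device is classical: it is the additive constant of
multidimensional scaling, see Lingoes \cite{Lin}. The control functions come
from the fact that a Tietze extension can be taken to have the same bounds as
the original function.

Alekseev and Biz also state an equivalence of five conditions in the amenable
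case \cite[Theorem 4.19]{AB}. One of them is Tom Kaiser's property almost-A
\cite{Kai}, and this condition turns out to be strictly stronger than the other
four. We prove the following corrected statement, in which only the third
condition has been changed.

\begin{ThmA}[Theorem \ref{thm:amen} and Proposition \ref{prop:ex}]\label{B}
For $\mathcal X$ as above the following are equivalent, where $\omega$ ranges
over the non-principal ultrafilters on $\N$:
\begin{enumerate}[$(1)$]
\item $(\partial G(X),\hat\mu_\omega)$ is measurably amenable for every
$\omega$;
\item $\mathcal X$ has property A on average along every $\omega$;
\item for every $\omega$ and $\varepsilon>0$ there are $V_i\subseteq X_i$ such
that $\lim_{i\to\omega}|V_i|/|X_i|\le\varepsilon$ and
$\{X_i\setminus V_i\}_{i\in\N}$ has property A;
\item $\mathcal X$ is hyperfinite;
\item the equivalence relation $\partial G(X)$ is $\mu_\omega$-hyperfinite for
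every $\omega$.
\end{enumerate}
These conditions do not imply property almost-A, which is $(3)$ with
$\varepsilon=0$.
\end{ThmA}

The proof in \cite{AB} passes to a standard factor of the groupoid and applies
the Connes--Feldman--Weiss theorem. We use instead an elementary coupling of
probability measures on the finite graphs. The results of \cite{AB} on
measurable a-T-menability are not treated here.

The two proofs are independent. For Theorem \ref{A} one needs only the
definitions in Sections \ref{ss:emb} and \ref{ss:gpd} and the argument in
Section \ref{ss:main}.

\section{Coarse geometry}

\subsection{Spaces of graphs and asymptotic coarse embeddability}\label{ss:emb}

Throughout, $\mathcal X=\{X_i\}_{i\in\N}$ is a sequence of finite connected
graphs of degree at most $D$ with $|X_i|\to\infty$. Its \emph{space of graphs}
is $X=\bigsqcup_i X_i$, with a metric $d$ that is the path metric on each $X_i$
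and satisfies $d(X_i,X_j)\to\infty$ as $i+j\to\infty$, $i\ne j$.

A \emph{kernel} is a symmetric real function of two variables. A kernel $K$ is
\emph{conditionally negative definite} on a finite set $F$ if
$\sum_{x,y\in F}\lambda_x\lambda_yK(x,y)\le0$ for all $\lambda\in\R^F$ with
$\sum_x\lambda_x=0$.

\begin{defi}[\cite{Wil}]\label{def:emb}
An \emph{asymptotic coarse embedding} of $\mathcal X$ into a Hilbert space
consists of kernels $K_i$ on $X_i$, non-decreasing functions
$\rho_1,\rho_2\colon\R_+\to\R$ tending to infinity, and non-negative numbers
$R_i\to\infty$, such that for all $i$:
\begin{enumerate}[(i)]
\item $K_i(x,x)=0$ for all $x\in X_i$;
\item $\rho_1(d(x,y))\le K_i(x,y)\le\rho_2(d(x,y))$ for all $x,y\in X_i$;
\item $K_i$ is conditionally negative definite on every subset of $X_i$ of
diameter at most $2R_i$.
\end{enumerate}
\end{defi}

In \cite{AB}, condition (i) is relaxed to $\max_x|K_i(x,x)|\to0$.

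\subsection{Property A and hyperfiniteness}

We write $x\sim y$ for adjacency. Sums and counts over $x\sim y$ refer to
ordered pairs. A \emph{local field} $\xi$ assigns to each $x\in X_i$ a
probability measure $\xi_x$ on $X_i$ supported in the ball $B_L(x)$, with $L$
independent of $x$ and $i$. We put
\[
\var_i(\xi)=\frac1{|X_i|}\sum_{x\sim y\text{ in }X_i}\|\xi_x-\xi_y\|_1 .
\]

\begin{defi}
Let $\omega$ be a non-principal ultrafilter on $\N$. The sequence $\mathcal X$
has
\begin{enumerate}[(i)]
\item \emph{property A} if for each $\varepsilon>0$ some local field satisfies
$\|\xi_x-\xi_y\|_1<\varepsilon$ whenever $x\sim y$;
\item \emph{property A on average along $\omega$} if for each $\varepsilon>0$
some local field satisfies $\lim_{i\to\omega}\var_i(\xi)<\varepsilon$;
\item \emph{property almost-A along $\omega$} if there are $V_i\subseteq X_i$
with $\lim_{i\to\omega}|V_i|/|X_i|=0$ such that the sequence of induced
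subgraphs $X_i\setminus V_i$ has property A.
\end{enumerate}
\end{defi}

Balls in $X_i\setminus V_i$ may be taken in its own path metric or in that of
$X_i$; our arguments apply to both readings. In \cite{AB} the $\xi_x$ are unit
vectors of $\ell^1(X)$. This gives the same notions: pass to $|\xi_x|$, and use
the uniform measure on each of the finitely many $X_i$ that lie within
distance $L$ of another graph.

Let $h_i(N)$ be the minimum, over all partitions of $X_i$ into parts of size at
most $N$, of
\[
\frac1{|X_i|}\,\bigl|\{x\sim y : x\text{ and }y\text{ lie in different parts}\}\bigr| .
\]
It is non-increasing in $N$. The parts can be taken connected, because
splitting a part into its components cuts no further edge.

\begin{defi}[\cite{Ele07}]
The sequence $\mathcal X$ is \emph{hyperfinite} if
$\inf_N\limsup_i h_i(N)=0$.
\end{defi}

\section{Coarse groupoids and their properties}

\subsection{The coarse boundary groupoid}\label{ss:gpd}

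For integers $r,R\ge0$ let
\[
S_r=\bigsqcup_i\{(x,y)\in X_i\times X_i: d(x,y)=r\},\qquad
E_R=S_0\sqcup\dots\sqcup S_R .
\]
A bar denotes closure in $\beta X\times\beta X$. We recall the construction of
Skandalis, Tu and Yu \cite{STY}; see also \cite[Chapter 10]{Roe}. The space
$\ol{E_R}$ is the Stone--\v Cech compactification of $E_R$, so the sets
$\ol{S_r}$ are pairwise disjoint. The union
\[
G=\bigcup_R\ol{E_R}=\bigsqcup_r\ol{S_r}
\]
is an equivalence relation on $\beta X$. With the topology in which each
compact space $\ol{S_r}$ is open, it is a locally compact Hausdorff \'etale
groupoid. The \emph{coarse boundary groupoid} is its restriction to
$\partial\beta X=\beta X\setminus X$:
\[
\partial G(X)=\bigsqcup_r\partial S_r,\qquad
\partial S_r=\ol{S_r}\setminus S_r .
\]
(For each $R$ we have omitted the finitely many pairs at distance at most $R$
that lie in different graphs. They do not affect the boundary.) Each
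$\partial S_r$ is compact, and it is non-empty because $S_r$ is infinite.

\begin{defi}
The groupoid $\partial G(X)$ is \emph{topologically a-T-menable} if there is a
continuous proper function $\psi\colon\partial G(X)\to\R$ with $\psi(u,u)=0$,
$\psi(u,v)=\psi(v,u)$ and
\begin{equation}\label{eq:cnd}
\sum_{p,q=1}^n\lambda_p\lambda_q\,\psi(u_p,u_q)\le0
\end{equation}
whenever $u_1,\dots,u_n$ lie in one equivalence class and the real numbers
$\lambda_p$ have sum zero.
\end{defi}

Taking $\lambda=(1,-1)$ shows that $\psi\ge0$.

\subsection{Measure theory on the coarse boundary groupoid}

We use two more standard properties of $G$. First,
$\ol{A\circ B}=\ol A\circ\ol B$ for $A,B\subseteq E_R$; in particular
$\ol{S_1}$ generates $G$. Second, write $f_u=f(u,\cdot)$ for a function $f$ on
$G$. Since $G$ is \'etale, the functions $u\mapsto\|f_u\|_1$ and
$(u,v)\mapsto\|f_u-f_v\|_1$ are continuous when $f\in C_c(G)$. In particular,
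a bound on the size of the fibres of $A\subseteq E_R$ passes to $\ol A$.

For a non-principal ultrafilter $\omega$, let $\mu_\omega$ be the weak$^*$
limit along $\omega$ of the uniform probability measures on the $X_i$. It is a
Radon measure on $\beta X$ concentrated on $\partial\beta X$. Integrating the
counting measures of the fibres against $\mu_\omega$ gives a Radon measure
$\hat\mu_\omega$ on $G$, concentrated on $\partial G(X)$, with
\begin{equation}\label{eq:int}
\int f\,d\hat\mu_\omega=\lim_{i\to\omega}\frac1{|X_i|}\sum_{x,y\in X_i}f(x,y),
\qquad f\in C_c(G).
\end{equation}
Thus $\hat\mu_\omega$ is invariant under the flip $(u,v)\mapsto(v,u)$, and
consequently the saturation of a $\mu_\omega$-null set is null.

\begin{defi}
The groupoid $(\partial G(X),\hat\mu_\omega)$ is \emph{measurably amenable} if
it satisfies the weak Reiter condition \cite{AR}: there are measurable
functions $\phi^n\ge0$ on it such that $\|\phi^n_u\|_1=1$ for almost every $u$,
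and the functions $(u,v)\mapsto\|\phi^n_u-\phi^n_v\|_1$ tend to zero weak$^*$
in $L^\infty(\hat\mu_\omega)$. It is \emph{$\mu_\omega$-hyperfinite} if its
restriction to some conull set is the union of an increasing sequence of
measurable equivalence relations with finite classes.
\end{defi}

\section{From the boundary groupoid to the geometry of the graphs}

\subsection{A-T-menability}\label{ss:main}

\begin{thm}\label{thm:top}
If $\partial G(X)$ is topologically a-T-menable, then $\mathcal X$ admits an
asymptotic coarse embedding into a Hilbert space in the sense of Definition
\ref{def:emb}.
\end{thm}

\begin{proof}
Let $\psi$ witness a-T-menability, and let $a_r$ and $b_r$ be its minimum and
maximum on $\partial S_r$. Then $a_0=b_0=0$. Also $a_r\to\infty$, since each
compact set $\psi^{-1}([0,C])$ meets only finitely many members of the open
partition $\{\partial S_r\}_r$.

By Tietze's theorem, $\psi|_{\partial S_r}$ extends to a continuous function
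$\ol{S_r}\to[a_r,b_r]$. Together these form a continuous extension
$k\colon G\to\R$ of $\psi$. Replacing $k(u,v)$ by $\frac12(k(u,v)+k(v,u))$, we
make it symmetric without changing the bounds. For $x,y\in X_i$ put
\[
K_i(x,y)=k(x,y)+1-\delta_{xy},
\]
where $\delta_{xy}$ is the Kronecker symbol. Conditions (i) and (ii) of
Definition \ref{def:emb} hold with
\[
\rho_1(t)=\min_{r\ge t}a_r,\qquad \rho_2(t)=1+\max_{r\le t}b_r .
\]

Fix $R$. We claim that, for all large $i$, the kernel $K_i$ is conditionally
negative definite on every set of diameter at most $R$. Otherwise, for all $i$
in an infinite set $I$, there are distinct points $x^i_1,\dots,x^i_n\in X_i$ at
mutual distances at most $R$, and a vector $\lambda^i\in\R^n$ with
$\sum_p\lambda^i_p=0$ and $\sum_p(\lambda^i_p)^2=1$, such that
\begin{equation}\label{eq:key}
0<\sum_{p,q}\lambda^i_p\lambda^i_q\,K_i(x^i_p,x^i_q)
 =\sum_{p,q}\lambda^i_p\lambda^i_q\,k(x^i_p,x^i_q)-1 .
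\end{equation}
The number $n$ is bounded in terms of $D$ and $R$, so after shrinking $I$ it
does not depend on $i$. Along a non-principal ultrafilter on $I$, each $x^i_p$
converges to some $u_p\in\partial\beta X$, and $\lambda^i$ converges to a
vector $\lambda$ with sum zero. The pairs $(x^i_p,x^i_q)$ converge to
$(u_p,u_q)$ within $\ol{E_R}$, where $k$ is continuous. So the $u_p$ lie in one
class, and \eqref{eq:key} gives
$\sum_{p,q}\lambda_p\lambda_q\psi(u_p,u_q)\ge1$. This contradicts
\eqref{eq:cnd} and proves the claim.

Let $R_i$ be the largest $R\in\{0,\dots,i\}$ such that $K_i$ is conditionally
negative definite on every set of diameter at most $2R$; the value $R=0$ always
qualifies. Then (iii) holds, and $R_i\to\infty$ by the claim.
\end{proof}

Willett proved that asymptotic coarse embeddability of $\mathcal X$ implies
topological a-T-menability of $\partial G(X)$ \cite[Lemma 5.3]{Wil}. The two
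properties are therefore equivalent with his original definition.

\subsection{Amenability}

We begin with a lemma that turns local fields into partitions. Its proof is the
correlated sampling of Kleinberg and Tardos \cite{KT} and Holenstein
\cite{Hol}; see also \cite{AS}.

\begin{lemma}\label{lem:round}
Let $Y$ be a finite graph and let $\xi_x$, $x\in Y$, be probability measures on
a finite set $W$. There is a map $\pi\colon Y\to W$ with
$\pi(x)\in\supp\xi_x$ for all $x$ and
\[
\bigl|\{x\sim y:\pi(x)\ne\pi(y)\}\bigr|\le\sum_{x\sim y}\|\xi_x-\xi_y\|_1 .
\]
\end{lemma}

\begin{proof}
Let $m$ be the product of counting measure and Lebesgue measure on
$W\times[0,1]$, and let $A_x=\{(w,t):t<\xi_x(w)\}$. Then $m(A_x)=1$ and
$m(A_x\triangle A_y)=\|\xi_x-\xi_y\|_1$. Draw an infinite sequence of
independent uniform points of $W\times[0,1]$, and let $\pi(x)$ be the
$W$-coordinate of the first one that falls in $A_x$. If $\pi(x)\ne\pi(y)$, the
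first point in $A_x\cup A_y$ lies in $A_x\triangle A_y$. This event has
probability
\[
\frac{m(A_x\triangle A_y)}{m(A_x\cup A_y)}\le\|\xi_x-\xi_y\|_1 .
\]
The required inequality thus holds in expectation, and so for some outcome.
\end{proof}

If each $\xi_x$ is supported in $B_L(x)$, then
$\pi^{-1}(w)\subseteq B_L(w)$. Hence for every local field $\xi$ there is $N$
such that
\begin{equation}\label{eq:round}
h_i(N)\le\var_i(\xi)\qquad\text{for all }i.
\end{equation}

\begin{thm}\label{thm:amen}
Conditions $(1)$--$(5)$ of Theorem \ref{B} are equivalent.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Fix $\omega$ and $\varepsilon>0$. Testing the Reiter
condition against the indicator function of $\ol{S_1}$ gives $\phi=\phi^n$ with
$\int_{\ol{S_1}}\|\phi_u-\phi_v\|_1\,d\hat\mu_\omega<\varepsilon$. Since
$C_c(G)$ is dense in $L^1(\hat\mu_\omega)$, there is $0\le f\in C_c(G)$ with
$\int\|f_u-\phi_u\|_1\,d\mu_\omega<\varepsilon$. After adding a small constant
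on the diagonal we may assume $f_u\ne0$ for all $u$. Then
$\xi_u=f_u/\|f_u\|_1$ defines an element of $C_c(G)$ whose restriction to $X$
is a local field. Almost everywhere we have
$\|\xi_u-f_u\|_1=\bigl|1-\|f_u\|_1\bigr|\le\|f_u-\phi_u\|_1$, so
$\int\|\xi_u-\phi_u\|_1\,d\mu_\omega<2\varepsilon$. By \eqref{eq:int}, flip
invariance and the degree bound,
\[
\lim_{i\to\omega}\var_i(\xi)
=\int_{\ol{S_1}}\|\xi_u-\xi_v\|_1\,d\hat\mu_\omega<(1+4D)\varepsilon .
\]

$(2)\Rightarrow(4)$. If $\mathcal X$ is not hyperfinite, there are
$\varepsilon>0$ and $i_1<i_2<\cdots$ with $h_{i_M}(M)>\varepsilon$ for all $M$.
Choose $\omega$ containing $\{i_1,i_2,\dots\}$. By monotonicity,
$\lim_{i\to\omega}h_i(N)\ge\varepsilon$ for every $N$. By \eqref{eq:round},
property A on average fails along $\omega$.

$(4)\Rightarrow(5)$. We use the standard Borel--Cantelli argument, as
\cite{AB} does. Fix $\omega$. For each $n$, hyperfiniteness gives partitions of
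the $X_i$ into connected parts of uniformly bounded size such that, by
\eqref{eq:int}, the associated equivalence relation $F_n$ on $X$ satisfies
$\hat\mu_\omega(\ol{S_1}\setminus\ol{F_n})\le2^{-n}$. The closure
$\ol{F_n}\subseteq G$ is again an equivalence relation with finite classes. The
relations $Q_n=\bigcap_{m\ge n}\ol{F_m}$ increase, and their union $Q$ contains
almost every element of $\ol{S_1}$. Discard the saturation of the set of
endpoints of $\ol{S_1}\setminus Q$, which is null. On what remains $Q$ equals
$G$, because $\ol{S_1}$ generates $G$.

$(5)\Rightarrow(1)$. Let $\phi^n_u$ be the uniform measure on the class of $u$
in the $n$-th finite relation. For almost every $(u,v)$ we have
$\phi^n_u=\phi^n_v$ for all large $n$, and dominated convergence applies.

$(4)\Rightarrow(3)$. Choose $N$ with $\limsup_i h_i(N)\le\varepsilon$, and let
$V_i$ consist of the endpoints of the edges cut by an optimal partition. Then
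$|V_i|/|X_i|\le h_i(N)$, and the components of $X_i\setminus V_i$ have at most
$N$ vertices. The uniform measures on these components witness property A.

$(3)\Rightarrow(2)$. Given $\omega$ and $\varepsilon$, take $V_i$ as in $(3)$
and a local field on the graphs $X_i\setminus V_i$ that varies by less than
$\varepsilon$ along each edge. Extend it by $\xi_x=\delta_x$ for $x\in V_i$.
Then $\var_i(\xi)\le D\varepsilon+4D|V_i|/|X_i|$, so
$\lim_{i\to\omega}\var_i(\xi)\le5D\varepsilon$.
\end{proof}

It remains to see that $\varepsilon=0$ cannot be allowed in $(3)$. The
following is a finite counterpart of G\'abor Elek's example of a measured graph
that is hyperfinite but not uniformly so \cite[Section 2, Example 1]{Ele20}.

\begin{prop}\label{prop:ex}
There is a hyperfinite sequence of connected graphs of degree at most $5$ that
has property almost-A along no non-principal ultrafilter.
\end{prop}

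\begin{proof}
Let $H_1,H_2,\dots$ be $3$-regular expanders: $|H_k|\to\infty$, and there is
$c>0$ such that at least $c|A|$ edges leave each $A\subseteq H_k$ with
$|A|\le|H_k|/2$. Put $m_i=\prod_{k\le i}2^k|H_k|$. To build $X_i$, take
$m_i/(2^k|H_k|)$ copies of $H_k$ for each $k\le i$ and arrange all the copies in
a row. Mark one vertex in each copy, and join consecutive marked vertices by an
edge. Then $m_i/2\le|X_i|\le m_i$.

Given $n$, delete every $n$-th joining edge and all edges that meet a copy of
some $H_k$ with $k>n$. This removes at most $(1/n+5\cdot2^{1-n})|X_i|$ edges
and leaves components of size at most $n\max_{k\le n}|H_k|$. So the sequence is
hyperfinite.

Suppose that sets $V_i$ witness property almost-A along $\omega$. Take a local
field on the graphs $X_i\setminus V_i$ that varies by less than $c/3$ along
each edge. For every $k$ there is $i\ge k$ with $|V_i|<m_i/(2^k|H_k|)$, so some
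copy of $H_k$ in $X_i$ misses $V_i$. Lemma \ref{lem:round} partitions this copy
into parts of size at most $N$, with $N$ independent of $k$, so that fewer than
$c|H_k|$ ordered adjacent pairs are separated. Once $|H_k|\ge2N$, this
contradicts expansion.
\end{proof}

The step of \cite{AB} that fails is in the proof of Proposition 4.18. There the
support radius is defined as the maximum of infinitely many radii $S(k_i)$, and
these need not be bounded.

\section{Applications to sofic approximations}

Proposition \ref{prop:ex} does not affect the application to groups. Let
$\mathcal X$ be a sofic approximation of a finitely generated group $\Gamma$,
that is, a sequence of labelled graphs converging to its Cayley graph in the
sense of Benjamini and Schramm. Kaiser \cite[Theorem 0.7]{Kai} proved that
amenability of $\Gamma$, hyperfiniteness of $\mathcal X$, and property almost-A
of $\mathcal X$ (with $|V_i|/|X_i|\to0$ as $i\to\infty$) are equivalent. Since
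property almost-A along every ultrafilter implies $(3)$, Theorem
\ref{thm:amen} recovers the following conclusion of \cite{AB}.

\begin{cor}
For a sofic approximation $\mathcal X$ of $\Gamma$, each of the conditions
$(1)$--$(5)$ of Theorem \ref{B} is equivalent to amenability of $\Gamma$, and
also to property almost-A of $\mathcal X$ along every non-principal
ultrafilter. \qed
\end{cor}

\end{document}
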